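\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\convdis}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\atv}{\stackrel{\mathrm{d}}{\approx}}

\title{A short proof of the local limit theorem for the maximal offspring
in a subcritical branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a subcritical Galton--Watson tree with regularly varying offspring
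probabilities and condition it to have $n$ vertices with outdegree in a set
$\Omega$. For finite or cofinite $\Omega$, Stufler proved a local limit theorem
for the maximal outdegree and a total variation approximation of the subtrees
attached to the vertex attaining it. We give a short proof of both theorems. It
treats all sets $\Omega$ at once, builds no auxiliary tree, and quotes no large
deviation theorem. Its tools are the cycle lemma and Gnedenko's local limit
theorem. The proof also removes the restriction on $\Omega$: the first theorem
holds for every set of positive probability, and the second fails only for the
set of even integers.
\end{abstract}

\section{Introduction and main results}

\subsection{The largest degree}

Let $\xi,\xi_1,\xi_2,\ldots$ be independent random elements of
$\N_0=\{0,1,\ldots\}$ with common law $(p_k)_{k\ge0}$. Suppose that
\begin{equation}\label{eq:xi}
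m:=\E[\xi]<1 \qquad\text{and}\qquad p_k=f(k)k^{-1-\alpha}
\quad\text{for all large }k,
\end{equation}
where $\alpha>1$ and $f$ varies slowly. Fix $\Omega\subset\N_0$ with
$q:=\P(\xi\in\Omega)>0$, and put
\[
c=(1-m)/q.
\]
For a finite plane tree $T$, write $|T|$ for its number of vertices, $d(u)$ for
the outdegree of a vertex $u$, $\Delta(T)$ for the maximal outdegree, and $L(T)$
for the number of vertices with outdegree in $\Omega$. Let $\mT$ be a
Galton--Watson tree with offspring law $(p_k)$, and let $\mT_n^\Omega$ be $\mT$
conditioned on $L(\mT)=n$. Except in Remark~\ref{re:even}, we assume that
$\Omega$ is not the set of even integers, in the sense that
\begin{equation}\label{eq:noteven}
\P(\xi\in\Omega,\ \xi\text{ odd})+\P(\xi\notin\Omega,\ \xi\text{ even})>0 .
\end{equation}
By \eqref{eq:xi}, every finite or cofinite set satisfies \eqref{eq:noteven}.

Set $\theta=\min(\alpha,2)$ and let $X$ be the stable variable with
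$\E[e^{-\lambda X}]=\exp(\lambda^\theta)$, $\lambda\ge0$. Its density $h$ is
bounded, uniformly continuous, and tends to zero at $\pm\infty$. By the
classical stable limit theorem \cite[Sec.~XVII.5]{Feller}, there is a slowly
varying function $g$ with\footnote{For $\theta<2$ one may take
$g(n)n^{1/\theta}=|\Gamma(1-\theta)|^{1/\theta}\inf\{x:\P(\xi>x)\le1/n\}$. For
$\theta=2$ and infinite variance one may take $g(n)^2=V(x_n)/2$, where
$V(x)=\E[\xi^2;\xi\le x]$ and $x_n=\sup\{x:V(x)\ge x^2/n\}$. This is the
function of \cite[(1.2)]{Stufler}, with the absolute value and the factor $1/2$
that our common normalization of $X$ requires.}
\begin{equation}\label{eq:clt}
\frac{\xi_1+\dots+\xi_n-mn}{g(n)n^{1/\theta}}\convdis X,
\end{equation}
and $\sqrt n=o(g(n)n^{1/\theta})$ if $\E[\xi^2]=\infty$. Define
$a_n=g_\Omega(n)n^{1/\theta}$, where
\begin{equation}\label{eq:gomega}
g_\Omega(n)=
\begin{cases}
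\displaystyle\frac1{\sqrt2}\left(\frac{\E[\xi^2]-1}{q}
+\frac{(1-m)(1-m+2\E[\xi;\xi\in\Omega])}{q^2}\right)^{1/2},
&\E[\xi^2]<\infty,\\[3mm]
q^{-1/\theta}g(n),&\E[\xi^2]=\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{te:main1}
As $n\to\infty$, uniformly for $\ell\in\Z$,
\[
\P(\Delta(\mT_n^\Omega)=\ell)
=\frac1{a_n}\left(h\left(\frac{cn-\ell}{a_n}\right)+o(1)\right).
\]
\end{theorem}

For finite or cofinite $\Omega$ this is due to Stufler
\cite[Thm.~1.1]{Stufler}. For $\Omega=\N_0$, the vertex of linear degree was
discovered by Jonsson and Stef\'ansson \cite{JS}, and the limit law of its
fluctuations was found by Janson \cite[Thm.~19.34]{Janson} and Kortchemski
\cite{K15}. The boundary case $\alpha=1$, which we do not consider, is studied
for $\Omega=\N_0$ by Kortchemski and Vetter \cite{KV} and by Baeriswyl and
Stufler \cite{BS}.

\subsection{The global shape}

Let $v^*=v^*(T)$ be the first vertex of outdegree $\Delta(T)$ in depth-first
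order. Write $F_1(T),\ldots,F_{\Delta(T)}(T)$ for the subtrees rooted at its
children. Removing them leaves a tree $F_0(T)$, in which we mark the leaf $v^*$.
Let $\mT^\bullet$ be the random plane tree with a marked leaf whose law is
\begin{equation}\label{eq:bullet}
\P(\mT^\bullet=(T,v))=(1-m)\prod_{u\ne v}p_{d(u)}.
\end{equation}
These numbers sum to one because $\mT$ has $p_0/(1-m)$ leaves on average. Take
copies $\mT^1,\mT^2,\ldots$ of $\mT$, independent of each other and of
$\mT^\bullet$, and set
\[
U_k=L(\mT^1)+\dots+L(\mT^k),\qquad
\Delta_{\langle n\rangle}=\sup\{k\ge1: L(\mT^\bullet)+U_k\le n\},
\]
with $\sup\emptyset=0$. The symbol $\atv$ means that the total variation
distance tends to zero.

\begin{theorem}\label{te:main2}
Fix $C>1/(1-m)$, and let $t_n\to\infty$ be integers with $t_n=o(n)$. Then, with
$\Delta=\Delta(\mT_n^\Omega)$ and $F_i=F_i(\mT_n^\Omega)$,
\[
\Big(F_0,\ (F_i)_{1\le i\le\Delta-t_n},\
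\one\Big\{\textstyle\sum_{i=\Delta-t_n}^{\Delta}|F_i|\ge Ct_n\Big\}\Big)
\atv
\Big(\mT^\bullet,\ (\mT^i)_{1\le i\le\Delta_{\langle n\rangle}-t_n},\ 0\Big).
\]
\end{theorem}

For finite or cofinite $\Omega$ this is \cite[Thm.~1.2]{Stufler}. It refines
results of Janson \cite{Janson}, Kortchemski \cite{K15}, and Abraham and Delmas
\cite{AD}. The extension of the two theorems to other sets was anticipated, but
not proved, in \cite[Rem.~3.3]{Stufler}.

\subsection{Comparison with earlier proofs}

The only earlier proof of these theorems that we know is the one in
\cite{Stufler}. It first settles $\Omega=\N_0$, using the big-jump theorems of
Denisov, Dieker and Shneer \cite{DDS} and of Armend\'ariz and Loulakis
\cite{AL}. For other sets it obtains $\mT_n^\Omega$ by expanding the vertices
of an auxiliary size-conditioned tree \cite{EM,Minami,Rizzolo}. Following the
largest degree through this expansion takes most of the work. It needs Gibbs
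partitions, and separate arguments according to whether $0\in\Omega$ and whether
$\Omega$ is finite.

Here we mark a vertex and omit its factor from the weight of the tree. The cycle
lemma turns the other outdegrees into an i.i.d.\ sequence. Summing over the
unknown size of the tree amounts to stopping this sequence just before one of
its visits to $\Omega$. This gives the exact identity \eqref{eq:key}, which
expresses the marked outdegree through a one-dimensional random walk, so that
Gnedenko's theorem applies. A union bound and a Chernoff bound then show that the
marked vertex may be identified with $v^*$. The asymptotics of $\P(L(\mT)=n)$
come out of the argument and are not needed as an input.

Several ingredients are borrowed. The cycle lemma was combined with a count of
special steps by Kortchemski \cite[Sec.~1.3]{K12}; see also Th\'evenin
\cite{Thevenin}. Cutting a degree sequence after its entries in $\Omega$
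underlies the constructions of Minami \cite{Minami} and Rizzolo \cite{Rizzolo}.
Deleting the largest entry and comparing the rest with a product measure is the
viewpoint of \cite{AL}, applied to trees in \cite{K15}. Distinguishing between
no, one, and several large entries is the standard approach to big jumps, as in
\cite{DDS}, \cite[Thm.~19.34]{Janson} and \cite[Lem.~2.2]{Stufler}. We use no
result from these papers.

\section{Marking a vertex}

Let $n\ge2$, and let $\cM_n$ be the set of pairs $(T,v)$, where $T$ is a finite
plane tree with $L(T)=n$ and $v$ is any vertex of $T$. On $\cM_n$ we define two
functions and a measure by
\begin{equation}\label{eq:nu}
D=d(v),\qquad M=\max_{u\ne v}d(u),\qquad \nu_n(T,v)=q\prod_{u\ne v}p_{d(u)}.
\end{equation}
Empty maxima equal zero. We shall see that $\nu_n$ approximates the law of
$(\mT_n^\Omega,v^*)$.

\subsection{Marked plane trees correspond to stopped random walks}

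Listing outdegrees in depth-first order identifies plane trees with the
sequences $(y_1,\ldots,y_j)$ in $\N_0$ for which $\sum_{i\le j}(y_i-1)=-1$ and
all earlier partial sums are non-negative. The cycle lemma states that any
sequence in $\N_0$ with $\sum_{i\le j}(y_i-1)=-1$ has exactly one position from
which it reads, cyclically, as such a list \cite[Secs.~6.1--6.2]{Pitman}.

Given a marked tree with $d(v)=\ell$, read the other outdegrees cyclically,
starting just after $v$. By the cycle lemma, this is a bijection onto the set of
all finite sequences $(x_1,\ldots,x_k)$ in $\N_0$ with $\sum_i(1-x_i)=\ell$. The
tree satisfies $L(T)=n$ if and only if exactly
\[
n_\ell:=n-\one\{\ell\in\Omega\}
\]
of the $x_i$ lie in $\Omega$. Put
\[
S_k=\sum_{i\le k}(1-\xi_i),\qquad
N_k=\sum_{i\le k}\one\{\xi_i\in\Omega\},\qquad
M_k=\max_{i\le k}\xi_i .
\]
Then for all $\ell\ge0$ and $J\subset\N_0$,
\begin{equation}\label{eq:cyc}
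\nu_n(D=\ell,\ M\in J)=q\sum_{k\ge0}\P(S_k=\ell,\ N_k=n_\ell,\ M_k\in J).
\end{equation}
Let $\tau_1<\tau_2<\cdots$ be the indices $i$ with $\xi_i\in\Omega$, and let
$\tau_0=0$. We have
\begin{equation}\label{eq:tau}
\{N_k=j,\ \xi_{k+1}\in\Omega\}=\{\tau_{j+1}=k+1\}.
\end{equation}
Reading the factor $q$ in \eqref{eq:cyc} as $\P(\xi_{k+1}\in\Omega)$, we obtain
\begin{equation}\label{eq:key}
\nu_n(D=\ell)=\P(W_{n_\ell}=\ell),\qquad\text{where } W_j:=S_{\tau_{j+1}-1}.
\end{equation}

\subsection{The outdegree of the marked vertex}

The span of a non-constant random integer is the largest $\sigma$ such that all
its possible values are congruent modulo $\sigma$. Gnedenko's local limit
theorem \cite[Thm.~4.2.1]{IL} states the following. If $Z_n$ is the sum of $n$
independent copies of a random integer of span $\sigma$, and
$(Z_n-z_n)/s_n\convdis X$ for some constants $z_n$ and $s_n>0$, then
\[
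s_n\P(Z_n=x)=\sigma h((x-z_n)/s_n)+o(1)
\]
uniformly for $x$ in the residue class modulo $\sigma$ that carries $Z_n$.

Fix $\beta\in(1/\theta,1)$ and let $I_n=[cn-n^\beta,cn+n^\beta]$. Note that
$a_n=o(n^\beta)$.

\begin{lemma}\label{le:llt}
Uniformly for $\ell\ge0$,
\[
a_n\nu_n(D=\ell)=h((cn-\ell)/a_n)+o(1).
\]
Moreover, $\nu_n(\cM_n)\to1$ and $\nu_n(D\notin I_n)\to0$.
\end{lemma}

\begin{proof}
The increments $B_j=S_{\tau_j}-S_{\tau_{j-1}}$ are i.i.d. We check that
Gnedenko's theorem applies to them with $\sigma=1$.

If $x\in\Omega$ and $y\notin\Omega$ lie in the support of $\xi$, then $1-x$ and
$(1-y)+(1-x)$ are possible values of $B_1$. Modulo the span $\sigma$ of $B_1$,
all such $x$ are therefore congruent to each other, and all such $y$ are
congruent to $1$. The support contains all large integers. So $\sigma\ge2$ would
force $\sigma=2$, with every $x$ even and every $y$ odd, contrary to
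\eqref{eq:noteven}.

Next, $c-B_1=\eta_1+\dots+\eta_{\tau_1}$ for the centred i.i.d.\ variables
\[
\eta_i=\xi_i-1+c\one\{\xi_i\in\Omega\}=(\xi_i-m)+c(\one\{\xi_i\in\Omega\}-q).
\]
They satisfy
\begin{equation}\label{eq:eta}
(\eta_1+\dots+\eta_{\lfloor n/q\rfloor})/a_n\convdis X.
\end{equation}
If $\E[\xi^2]=\infty$, this follows from \eqref{eq:clt}, since the centred
indicators contribute a term of order $\sqrt n=o(a_n)$. If $\E[\xi^2]<\infty$,
it is the central limit theorem, since $X$ is then normal with variance $2$ and
\[
\E[\eta_1^2]=\E[\xi^2]-1+c\,(1-m+2\E[\xi;\xi\in\Omega])=2q\,g_\Omega(n)^2 .
\]

Let $\phi$ and $\psi$ be the characteristic functions of $\eta_1$ and $c-B_1$,
and let $\phi_0(z)=\E[e^{\mathrm{i}z\eta_1};\xi_1\notin\Omega]$. Conditioning on
$\xi_1$ gives $\psi=(\phi-\phi_0)+\phi_0\psi$, that is,
\[
1-\psi=\frac{1-\phi}{1-\phi_0}.
\]
Hence $\log\psi(z)=(1/q+o(1))\log\phi(z)$ as $z\to0$. In \eqref{eq:eta} the
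characteristic functions converge locally uniformly to a function without zeros,
so $(n/q)\log\phi(z/a_n)$ tends to the continuous logarithm of
$\E[e^{\mathrm{i}zX}]$. Thus $(n-1)\log\psi(z/a_n)$ has the same limit, and
\[
(cn-B_1-\dots-B_{n-1})/a_n\convdis X .
\]

We apply Gnedenko's theorem to $-B_1-\dots-B_{n-1}$. Each of $W_{n-1}$ and $W_n$
equals $B_1+\dots+B_{n-1}$ plus an independent term whose law does not depend on
$n$. As $h$ is bounded and uniformly continuous, averaging over this term shows
that for $j\in\{n-1,n\}$,
\[
(cn-W_j)/a_n\convdis X\qquad\text{and}\qquad
a_n\P(W_j=\ell)=h((cn-\ell)/a_n)+o(1)
\]
uniformly in $\ell$. With \eqref{eq:key}, this proves the first claim. For fixed
$K>0$ it also gives
\[
\nu_n(|D-cn|>Ka_n)\le2\P(|X|>K)+o(1),\qquad
\nu_n(|D-cn|\le Ka_n)\to\P(|X|\le K),
\]
the latter by a Riemann sum. Letting $K\to\infty$ proves the other two claims.
\end{proof}

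\subsection{The outdegrees of the unmarked vertices}

Set $b=n/\log^2n$. Since $p_k=k^{-1-\alpha+o(1)}$, we have
\begin{equation}\label{eq:crude}
p_{\lfloor cn\rfloor}=n^{-1-\alpha+o(1)},\qquad
p^*:=\sup_{k>b}p_k=n^{-1-\alpha+o(1)},\qquad
\sum_{k>b}p_k=n^{-\alpha+o(1)}.
\end{equation}

\begin{lemma}\label{le:bounds}
For every fixed $K>0$,
\begin{align}
\sup_{\ell\ge0}\nu_n(D=\ell,\ M>b)&\le n^{-\alpha+o(1)},\label{eq:big}\\
\nu_n(D\le cn/2,\ M\le b)&=O(n^{-K}).\label{eq:small}
\end{align}
\end{lemma}

\begin{proof}
Let $j=n_\ell$. Given $\xi_1,\ldots,\xi_{k-1}$, at most one value of $\xi_k$
yields $S_k=\ell$. So \eqref{eq:cyc}, exchangeability and \eqref{eq:tau} give
\begin{align*}
\nu_n(D=\ell,\ M>b)
&\le q\sum_{k\ge1}k\,\P(S_k=\ell,\ N_k=j,\ \xi_k>b)\\
&\le p^*\sum_{k\ge1}kq\,\P(N_{k-1}\in\{j-1,j\})
=p^*\,\E[\tau_j+\tau_{j+1}]=p^*\,\frac{2j+1}{q}.
\end{align*}
This proves \eqref{eq:big}.

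For \eqref{eq:small}, let $Y_i=\xi_i-1+\frac{3c}{4}\one\{\xi_i\in\Omega\}$ and
$\rho=\E[e^{Y_1/b};\xi_1\le b]$. For large $n$, the event $\xi_1\le b$ implies
$Y_1/b\le2$ and hence $|b(e^{Y_1/b}-1)|\le e^2|Y_1|$. By dominated convergence,
\[
b(\rho-1)\le\E[b(e^{Y_1/b}-1);\xi_1\le b]\longrightarrow\E[Y_1]=-(1-m)/4<0 .
\]
Therefore $\sum_{k\ge0}\rho^k=O(b)$. If $S_k\le cn/2$ and $N_k\ge n-1$, then
$Y_1+\dots+Y_k=\frac{3c}4N_k-S_k\ge c(n-3)/4$. By \eqref{eq:cyc} and Markov's
inequality, the left side of \eqref{eq:small} is at most
\[
\sum_{k\ge0}\P\Big(Y_1+\dots+Y_k\ge\frac{c(n-3)}4,\ M_k\le b\Big)
\le e^{-c(n-3)/(4b)}\sum_{k\ge0}\rho^k=O\big(ne^{-(c/4)\log^2n}\big).\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

\subsection{The extremal degree of $\mT_n^\Omega$}

Put $r_\ell=p_\ell/p_{\lfloor cn\rfloor}$ and define a second measure on $\cM_n$
by
\begin{equation}\label{eq:mu}
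\mu_n(T,v)=r_D\,\one\{v=v^*\}\,\nu_n(T,v)
=\frac{q}{p_{\lfloor cn\rfloor}}\,\P(\mT=T)\,\one\{v=v^*\}.
\end{equation}
Normalizing $\mu_n$ gives the law of $(\mT_n^\Omega,v^*)$. Both theorems rest on
the following comparison.

\begin{proposition}\label{pro:compare}
Let $\varepsilon_\ell$ be the sum of $|\mu_n(T,v)-\nu_n(T,v)|$ over all
$(T,v)\in\cM_n$ with $D=\ell$. Then, as $n\to\infty$,
\[
\sum_{\ell\ge0}\varepsilon_\ell\to0\qquad\text{and}\qquad
a_n\sup_{\ell\ge0}\varepsilon_\ell\to0 .
\]
\end{proposition}

\begin{proof}
Take $n$ so large that $b<cn/2$. We compare the events $v=v^*$ and $D>cn/2$. If
only the first holds, then $M\le D\le cn/2$. If only the second holds, then
$M\ge D>b$. So wherever the two events differ, either $D\le cn/2$ and $M\le b$,
or both $D$ and $M$ exceed $b$. Replacing $\one\{v=v^*\}$ by $\one\{D>cn/2\}$ in
\eqref{eq:mu} therefore gives
\begin{align*}
\varepsilon_\ell\le{}& r_\ell\one\{\ell\le cn/2\}\,\nu_n(D=\ell,\ M\le b)
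+r_\ell\one\{\ell>b\}\,\nu_n(D=\ell,\ M>b)\\
&+\big|r_\ell\one\{\ell>cn/2\}-1\big|\,\nu_n(D=\ell).
\end{align*}
We check that each of the three terms has sum $o(1)$ and supremum $o(1/a_n)$.

As $r_\ell\le n^{1+\alpha+o(1)}$, the sum of the first term is smaller than any
power of $n$ by \eqref{eq:small}.

By \eqref{eq:crude} and \eqref{eq:big}, the second term has sum at most
$n^{1-\alpha+o(1)}$ and supremum at most $n^{-\alpha+o(1)}$. This suffices
because $\alpha>1$ and $a_n=o(n)$.

Regular variation with a negative index implies that
$p_{\lfloor\lambda x\rfloor}/p_{\lfloor x\rfloor}\to\lambda^{-1-\alpha}$
uniformly for $\lambda\ge1/2$ as $x\to\infty$ \cite[Thm.~1.5.2]{BGT}. So the
factor $|r_\ell\one\{\ell>cn/2\}-1|$ in the third term is uniformly bounded, and
it tends to zero uniformly for $\ell\in I_n$. By Lemma~\ref{le:llt}, the numbers
$\nu_n(D=\ell)$ have sum $O(1)$ and supremum $O(1/a_n)$ over $\ell\in I_n$, and
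they have sum $o(1)$ and supremum $o(1/a_n)$ over $\ell\notin I_n$. This settles
the third term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main1}]
Proposition~\ref{pro:compare} and Lemma~\ref{le:llt} give $\mu_n(\cM_n)\to1$,
that is,
\begin{equation}\label{eq:partition}
\P(L(\mT)=n)\sim p_{\lfloor cn\rfloor}/q .
\end{equation}
In particular $\mT_n^\Omega$ is defined for all large $n$. By the same two
results, uniformly for $\ell\ge0$,
\[
a_n\P(\Delta(\mT_n^\Omega)=\ell)=\frac{a_n\mu_n(D=\ell)}{\mu_n(\cM_n)}
=\frac{a_n\nu_n(D=\ell)+o(1)}{1+o(1)}=h\Big(\frac{cn-\ell}{a_n}\Big)+o(1).
\]
For $\ell<0$ the probability vanishes and $h((cn-\ell)/a_n)\to0$ uniformly.
\end{proof}

\subsection{The shape of $\mT_n^\Omega$}

Write $\Lambda=L(\mT)$. Generation $j$ of $\mT$ has mean size $m^j$, so
$\E[|\mT|]=1/(1-m)$ and
\begin{equation}\label{eq:mean}
\sum_{j\ge0}\P(\Lambda>j)=\E[\Lambda]=q/(1-m)=1/c .
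\end{equation}
We need the following standard smoothing property. Its proof extracts a
Bernoulli part from each summand, as in Davis and McDonald \cite{DM}.

\begin{lemma}\label{le:shift}
For each fixed $j\in\Z$, we have $\sum_{s\in\Z}|\P(U_t=s)-\P(U_t=s-j)|\to0$ as
$t\to\infty$.
\end{lemma}

\begin{proof}
By the triangle inequality it suffices to take $j=1$. By \eqref{eq:partition},
there are $k$ and $\gamma>0$ such that $\Lambda$ takes each of the values $k$
and $k+1$ with probability at least $\gamma$. We may thus sample each summand of
$U_t$ as $k$ plus a fair coin with probability $2\gamma$, and from some other
law otherwise. Given everything except the coins, $U_t$ is a translate of a
$\mathrm{Bin}(R,1/2)$ variable, where $R$ has law $\mathrm{Bin}(t,2\gamma)$. As
binomial laws are unimodal, the sum in question is at most
$2\,\E\big[2^{-R}\binom{R}{\lfloor R/2\rfloor}\big]$, which tends to zero.
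\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main2}]
By Proposition~\ref{pro:compare} and \eqref{eq:partition}, we may replace the
law of $(\mT_n^\Omega,v^*)$ by $\nu_n$. Write $t=t_n$. Since $t=o(n)$,
Lemma~\ref{le:llt} gives $\nu_n(D\le t)\to0$.

Cutting at the marked vertex identifies a marked tree with a list
$\bx=(A,T_1,\ldots,T_k)$, where $k=D$, $A$ is a tree with a marked leaf, and the
$T_i$ are trees. For any such list put
\[
w(\bx)=\P(\mT^\bullet=A)\prod_{i=1}^k\P(\mT=T_i),\qquad
s(\bx)=n-L(A)-\sum_{i=1}^kL(T_i).
\]
The marked vertex has outdegree $0$ in $A$ and $k$ in the whole tree. So the
list belongs to $\cM_n$ if and only if $s(\bx)$ equals
$\delta_k:=\one\{k\in\Omega\}-\one\{0\in\Omega\}\in\{-1,0,1\}$. Comparing
\eqref{eq:bullet} with \eqref{eq:nu} yields
\begin{equation}\label{eq:product}
\nu_n(\bx)=c^{-1}w(\bx)\one\{s(\bx)=\delta_k\}.
\end{equation}
The non-decreasing walk $(U_k)_{k\ge0}$ spends a mean time of at most
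$\kappa:=1/\P(\Lambda>0)$ at any given site. Hence, for all $s\in\Z$,
\begin{equation}\label{eq:green}
\sum_{\bx:\,s(\bx)=s}w(\bx)=\sum_{k\ge0}\P(L(\mT^\bullet)+U_k=n-s)\le\kappa .
\end{equation}

For $\bx=(A,T_1,\ldots,T_k)$, let $P(\bx)$ be the $\nu_n$-mass of the lists that
consist of $\bx$ followed by exactly $t$ further trees. Let $Q(\bx)$ be the
probability that $(\mT^\bullet,\mT^1,\ldots,\mT^k)=\bx$ and
$\Delta_{\langle n\rangle}=k+t$. With $s=s(\bx)$, Equations \eqref{eq:product}
and \eqref{eq:mean} give
\begin{align*}
P(\bx)&=c^{-1}w(\bx)\,\P(U_t=s-\delta_{k+t})
=w(\bx)\sum_{j\ge0}\P(\Lambda>j)\,\P(U_t=s-\delta_{k+t}),\\
Q(\bx)&=w(\bx)\,\P(U_t\le s<U_{t+1})
=w(\bx)\sum_{j\ge0}\P(\Lambda>j)\,\P(U_t=s-j).
\end{align*}
By \eqref{eq:green},
\[
\sum_{\bx}|P(\bx)-Q(\bx)|\le\kappa\sum_{\delta=-1}^1\sum_{j\ge0}\P(\Lambda>j)
\sum_{s\in\Z}\big|\P(U_t=s-\delta)-\P(U_t=s-j)\big| .
\]
The innermost sum is at most $2$ and tends to zero by Lemma~\ref{le:shift}. So
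the right side tends to zero by dominated convergence. The total mass of $P$ is
$\nu_n(D\ge t)\to1$, and hence that of $Q$ tends to one as well. This proves the
theorem for the first two coordinates.

It remains to show that the third coordinate vanishes with high probability.
Once the last $t+1$ trees of a list in $\cM_n$ are fixed, there are at most
three possible values of $s(\cdot)$ for the part preceding them. By
\eqref{eq:product} and \eqref{eq:green},
\[
\nu_n\Big(D>t,\ \sum_{i=D-t}^D|T_i|\ge Ct\Big)
\le\frac{3\kappa}{c}\,\P\big(|\mT^1|+\dots+|\mT^{t+1}|\ge Ct\big).
\]
This tends to zero by the law of large numbers, since $C>\E[|\mT|]$.
\end{proof}

\begin{remark}\label{re:even}
Suppose that \eqref{eq:noteven} fails, so that we may take $\Omega=2\N_0$. Then
$L(T)$ is odd for every tree, because $\sum_u(d(u)-1)=-1$. We therefore restrict
to odd $n$.

Theorem~\ref{te:main1} remains true. The $B_j$ are now odd and have span $2$, and
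modulo $2$ we have $W_j\equiv j$ and $n_\ell\equiv\ell$. So in \eqref{eq:key} the
point $\ell$ always lies in the residue class that carries $W_{n_\ell}$. The
proof of Lemma~\ref{le:llt} then gives the same statement with $2h$ in place of
$h$ and with $\nu_n(\cM_n)\to2$. Lemma~\ref{le:bounds} and
Proposition~\ref{pro:compare} are unchanged, and the factor $2$ cancels when
$\mu_n$ is normalized.

Theorem~\ref{te:main2}, however, is false for this set, because it would imply
$\Delta(\mT_n^\Omega)\atv\Delta_{\langle n\rangle}$. By the local limit theorem,
$\Delta(\mT_n^\Omega)$ is even with probability tending to $1/2$. On the other
hand, $\Delta_{\langle n\rangle}$ has the same parity as
$n-L(\mT^\bullet)-U_{\Delta_{\langle n\rangle}}$. Since $\P(\Lambda=1)>0$, the
renewal theorem shows that the latter variable converges in distribution to the
law $(c\,\P(\Lambda>j))_{j\ge0}$. This law gives the even integers mass
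$c\,\E[(\Lambda+1)/2]=(1+c)/2>1/2$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AD} R.~Abraham and J.-F.~Delmas. Local limits of conditioned
Galton--Watson trees: the condensation case. \emph{Electron. J. Probab.} 19
(2014), no.~56.

\bibitem{AL} I.~Armend\'ariz and M.~Loulakis. Conditional distribution of heavy
tailed random variables on large deviations of their sum. \emph{Stochastic
Process. Appl.} 121 (2011), 1138--1147.

\bibitem{BS} F.~Baeriswyl and B.~Stufler. The critical Cauchy boundary for Gibbs
partitions. arXiv:2611.05285, 2026.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular
Variation}. Cambridge University Press, 1987.

\bibitem{DM} B.~Davis and D.~McDonald. An elementary proof of the local central
limit theorem. \emph{J. Theoret. Probab.} 8 (1995), 693--701.

\bibitem{DDS} D.~Denisov, A.~B.~Dieker and V.~Shneer. Large deviations for
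random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.}
36 (2008), 1946--1991.

\bibitem{EM} R.~Ehrenborg and M.~M\'endez. Schr\"oder parenthesizations and
chordates. \emph{J. Combin. Theory Ser. A} 67 (1994), 127--139.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{IL} I.~A.~Ibragimov and Yu.~V.~Linnik. \emph{Independent and Stationary
Sequences of Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{Janson} S.~Janson. Simply generated trees, conditioned Galton--Watson
trees, random allocations and condensation. \emph{Probab. Surv.} 9 (2012),
103--252.

\bibitem{JS} T.~Jonsson and S.~\"O.~Stef\'ansson. Condensation in nongeneric
trees. \emph{J. Stat. Phys.} 142 (2011), 277--313.

\bibitem{K12} I.~Kortchemski. Invariance principles for Galton--Watson trees
conditioned on the number of leaves. \emph{Stochastic Process. Appl.} 122
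(2012), 3126--3172.

\bibitem{K15} I.~Kortchemski. Limit theorems for conditioned non-generic
Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51
(2015), 489--511.

\bibitem{KV} I.~Kortchemski and L.~Vetter. Condensation in subcritical Cauchy
Bienaym\'e trees. arXiv:2503.07530, 2025.

\bibitem{Minami} N.~Minami. On the number of vertices with a given degree in a
Galton--Watson tree. \emph{Adv. in Appl. Probab.} 37 (2005), 229--264.

\bibitem{Pitman} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture
Notes in Mathematics 1875, Springer, 2006.

\bibitem{Rizzolo} D.~Rizzolo. Scaling limits of Markov branching trees and
Galton--Watson trees conditioned on the number of vertices with out-degree in a
given set. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 512--532.

\bibitem{Stufler} B.~Stufler. On the maximal offspring in a subcritical
branching process. \emph{Electron. J. Probab.} 25 (2020), no.~104, 1--62.
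arXiv:1901.04603.

\bibitem{Thevenin} P.~Th\'evenin. Vertices with fixed outdegrees in large
Galton--Watson trees. \emph{Electron. J. Probab.} 25 (2020), no.~64, 1--25.

\end{thebibliography}

\end{document}
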